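\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsbsy}

\newcommand{\R}{\mathbb R}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newtheorem{thm}{Theorem}[section]

\begin{document}

\title[Lipschitz functions of operators: a fixed point proof]{A fixed point proof of the weak type estimate for Lipschitz functions of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize

\noindent{\bf Abstract.}
Nazarov and Peller proved that $f(A)-f(B)$ lies in the weak trace class $\bS_{1,\infty}$ when $f$ is Lipschitz and the self-adjoint operators $A$ and $B$ differ by an operator of rank one. They also proved the corresponding estimate for double operator integrals. We give a short proof based on the spectral theorem and the contraction principle. With no extra work it covers all trace class perturbations, and so yields the theorem of Caspers, Potapov, Sukochev and Zanin for operators on Hilbert space in the explicit form
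$\|f(A)-f(B)\|_{\bS_{1,\infty}}\le2\sqrt2\,\|f\|_\Lip\|A-B\|_{\bS_1}$.

\medskip

\noindent{\bf R\'esum\'e.}
{\bf Une preuve par point fixe de l'in\'egalit\'e de type faible pour les fonctions lipschitziennes d'op\'erateurs.}
Nous donnons une preuve courte du th\'eor\`eme de Nazarov et Peller sur les perturbations de rang un, fond\'ee sur le th\'eor\`eme spectral et le principe de contraction. Elle vaut pour toute perturbation \`a trace et redonne ainsi le th\'eor\`eme de Caspers, Potapov, Sukochev et Zanin pour les op\'erateurs sur un espace de Hilbert, avec la constante $2\sqrt2$.

}

\medskip

\begin{center}
{\bf\large Version fran\c caise abr\'eg\'ee}
\end{center}

\medskip

Fixons $T\in\bS_1$, deux op\'erateurs unitaires $U$ et $V$, $\lambda>0$ et $0<r<1$. Notons $Z^\sharp$ l'op\'erateur obtenu en rempla\c cant chaque nombre singulier $s$ de $Z$ par $(s-\lambda)_+$. L'application $Z\mapsto T+rUZ^\sharp V$ est une contraction stricte de $\bS_2$. Son point fixe fournit une d\'ecomposition
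$$
T=G+Y-rUYV,\qquad\lambda^2\rank Y\le\|G\|_{\bS_2}^2\le\lambda\|T\|_{\bS_1}.
$$
Prenons pour $U$ et $V^*$ les transform\'ees de Cayley associ\'ees \`a deux mesures spectrales. L'int\'egrale double de la diff\'erence divis\'ee de $f$, convenablement r\'egularis\'ee, transforme $Y-rUYV$ en un op\'erateur de rang au plus $2\rank Y$, et sa norme sur $\bS_2$ ne d\'epasse pas $\|f\|_\Lip$. Il reste \`a compter les nombres singuliers et \`a faire tendre $r$ vers $1$.

\begin{center}
------------------------------
\end{center}

\section{\bf Introduction}

This note gives a short proof of the weak type estimate for Lipschitz functions of self-adjoint operators. A strong type estimate is impossible: by an example of Farforovskaya \cite{F}, a Lipschitz function $f$ on $\R$ need not preserve trace class perturbations. Hilbert--Schmidt perturbations behave better. For Borel spectral measures $E_1$, $E_2$ on $\R$ and $T\in\bS_2$, put
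$$
\I_{E_1,E_2}(f,T)\df\iint\frac{f(x)-f(y)}{x-y}\,dE_1(x)\,T\,dE_2(y),
$$
where the integrand is given the value $0$ for $x=y$. Birman and Solomyak \cite{BS1} proved that if $A$ and $B$ are self-adjoint, possibly unbounded, with spectral measures $E_A$ and $E_B$, and $A-B\in\bS_2$, then
\begin{equation}
\label{BS}
f(A)-f(B)=\I_{E_A,E_B}(f,A-B).
\end{equation}

The main theorem of Nazarov and Peller \cite[Theorem 2.1]{NP} states that
\begin{equation}
\label{NP}
\|\I_{E_1,E_2}(f,T)\|_{\bS_{1,\infty}}\le{\rm const}\,\|f\|_\Lip\|T\|\quad\mbox{if}\quad\rank T=1.
\end{equation}
Here $\|f\|_\Lip$ is the Lipschitz constant of $f$, and $\|X\|_{\bS_{1,\infty}}\df\sup_{j\ge0}(1+j)s_j(X)$, where $s_0(X)\ge s_1(X)\ge\cdots$ are the singular values of $X$. Their proof passes to an integral operator, removes the heavy atoms of two measures, partitions the line, and estimates the resulting blocks of the kernel under moment conditions.

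They asked whether the rank one hypothesis can be replaced by $T\in\bS_1$. Caspers, Potapov, Sukochev and Zanin \cite{CPSZ} settled the problem for trace class perturbations, even in semifinite von Neumann algebras, by transference from Parcet's noncommutative Calder\'on--Zygmund theorem \cite{Pa}; see also \cite{CSZ}. Recently Tian \cite{T} obtained a weak type estimate for Schur multipliers of H\"ormander--Mikhlin type, a class that contains the divided differences of Lipschitz $C^1$ functions. That proof uses Cuculescu's projections and adjacent dyadic grids.

The argument below needs no partitions, kernel estimates, martingales or singular integrals. It keeps the last step of \cite{NP}, where the operator is written as a term of small rank plus a term of small Hilbert--Schmidt norm. The splitting is now produced by a single fixed point equation, which does not involve $f$.

The method has commutative precedents. Ouyang, Spector and Stockdale \cite{OSS} proved a weak type bound for the Riesz transforms by writing a function as a bounded part plus $(-\Delta)^{1/2}u$, where $u$ vanishes off a set of small measure. Ouhabaz \cite{O} and Ba\~nuelos, Hormozi and Volberg \cite{BHV} extended this to other generators. The closest to our argument is \cite[\S\S\,2 and 3.2]{BHV}, which follows Br\'ezis and Strauss \cite{BrS} and uses scalar thresholding, the contraction principle and a resolvent regularization. The discrete time form of such decompositions is the filling scheme of ergodic theory; see \cite{D}. Thresholding of singular values is a standard tool in optimization \cite{CCS}, and its nonexpansiveness, reproved below, is a special case of a result of Moreau \cite{M}. What this note adds is an operator version of the decomposition, with rank in place of the measure of the support, and its application to divided differences.

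Let us recall the definition of double operator integrals on $\bS_2$; see \cite{BS2}. The space $\bS_2$ is a Hilbert space with inner product $\la X,Y\ra=\trace XY^*$. It carries a spectral measure $\mathcal E$ on $\R^2$ determined by $\mathcal E(\Delta_1\times\Delta_2)T=E_1(\Delta_1)TE_2(\Delta_2)$. For a bounded Borel function $\Phi$, put $M_\Phi=\int\Phi\,d\mathcal E$. By definition, $\iint\Phi\,dE_1\,T\,dE_2=M_\Phi T$. The usual properties of spectral integrals give the following:

\smallskip

(a) $\Phi\mapsto M_\Phi$ is a $*$-homomorphism, and $\|M_\Phi T\|_{\bS_2}\le\sup|\Phi|\cdot\|T\|_{\bS_2}$;

(b) if $\Phi(x,y)=a(x)b(y)$ with $a$ and $b$ bounded, then $M_\Phi T=\big(\int a\,dE_1\big)T\big(\int b\,dE_2\big)$;

(c) if $\Phi_n\to\Phi$ pointwise and boundedly, then $M_{\Phi_n}T\to M_\Phi T$ in $\bS_2$.

\section{\bf Main results}

Throughout, $f$ is a complex-valued Lipschitz function on $\R$, and $E_1$, $E_2$ are arbitrary Borel spectral measures on $\R$.

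\begin{thm}
\label{main}
For every $T\in\bS_1$,
$$
\|\I_{E_1,E_2}(f,T)\|_{\bS_{1,\infty}}\le2\sqrt2\,\|f\|_\Lip\|T\|_{\bS_1}.
$$
\end{thm}

If $\rank T=1$, then $\|T\|_{\bS_1}=\|T\|$, and this is \eqref{NP}. Formula \eqref{BS} turns Theorem \ref{main} into a perturbation estimate.

\begin{thm}
\label{pert}
If $A$ and $B$ are self-adjoint, possibly unbounded, and $A-B\in\bS_1$, then
$$
\|f(A)-f(B)\|_{\bS_{1,\infty}}\le2\sqrt2\,\|f\|_\Lip\|A-B\|_{\bS_1}.
$$
\end{thm}

We derive Theorem \ref{main} from the following decomposition.

\begin{thm}
\label{dec}
Let $U$ and $V$ be unitary operators, $0<r<1$, and $\lambda>0$. For every $T\in\bS_1$ there are $G,Y\in\bS_2$ such that
$$
T=G+Y-rUYV\quad\mbox{and}\quad\lambda^2\rank Y\le\|G\|_{\bS_2}^2\le\lambda\|T\|_{\bS_1}.
$$
\end{thm}

\begin{proof}
Given $Z\in\bS_2$ with Schmidt expansion $Z=\sum_js_j(\cdot,\xi_j)\eta_j$, cut its singular values at height $\lambda$:
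$$
Z=Z^\flat+Z^\sharp,\qquad
Z^\flat\df\sum_j\min\{s_j,\lambda\}(\cdot,\xi_j)\eta_j,\qquad
Z^\sharp\df\sum_{s_j>\lambda}(s_j-\lambda)(\cdot,\xi_j)\eta_j.
$$
These operators do not depend on the choice of the expansion. From the definition, $\lambda^2\rank Z^\sharp\le\|Z^\flat\|_{\bS_2}^2$ and $\|Z^\flat\|\le\lambda$. Moreover,
\begin{equation}
\label{key}
\re\la X,Z^\flat\ra\le\lambda\|X\|_{\bS_1}\quad\mbox{for all }X\in\bS_1,\quad\mbox{with equality for }X=Z^\sharp.
\end{equation}

Let $Z,W\in\bS_2$. By \eqref{key}, both $\re\la Z^\sharp,Z^\flat-W^\flat\ra$ and $\re\la W^\sharp,W^\flat-Z^\flat\ra$ are nonnegative. Adding them gives $\re\la Z^\sharp-W^\sharp,Z^\flat-W^\flat\ra\ge0$. The two factors in this inner product have sum $Z-W$, so
$$
\|Z^\sharp-W^\sharp\|_{\bS_2}\le\|Z-W\|_{\bS_2}.
$$
Hence $Z\mapsto T+rUZ^\sharp V$ is a strict contraction of $\bS_2$. Let $Z$ be its fixed point, and put $G=Z^\flat$ and $Y=Z^\sharp$. Then $\lambda^2\rank Y\le\|G\|_{\bS_2}^2$ and $G=T+rUYV-Y$. Using \eqref{key} again, we get
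\[
\|G\|_{\bS_2}^2=\re\la T+rUYV,G\ra-\re\la Y,G\ra
\le\lambda\|T+rUYV\|_{\bS_1}-\lambda\|Y\|_{\bS_1}\le\lambda\|T\|_{\bS_1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By homogeneity, let $\|f\|_\Lip=\|T\|_{\bS_1}=1$. Denote by $\Phi$ the divided difference of $f$, equal to $0$ on the diagonal. Thus $|\Phi|\le1$ and $\I_{E_1,E_2}(f,T)=M_\Phi T$. Put
$$
w(x,y)=\frac{x-i}{x+i}\cdot\frac{y+i}{y-i},\qquad\mbox{so that}\qquad1-w(x,y)=\frac{-2i(x-y)}{(x+i)(y-i)}.
$$
By (b), $M_wX=UXV$ for some unitary operators $U$ and $V$. For all $x$ and $y$,
$$
\big(1-w(x,y)\big)\Phi(x,y)=-2i\left(\frac{f(x)}{x+i}\cdot\frac1{y-i}-\frac1{x+i}\cdot\frac{f(y)}{y-i}\right).
$$
The four fractions are bounded because $f$ is Lipschitz. So (b) also gives
\begin{equation}
\label{rk}
\rank\big(M_{(1-w)\Phi}X\big)\le2\rank X,\qquad X\in\bS_2.
\end{equation}

For $0<r<1$, put
$$
\Phi_r=\frac{1-w}{r^{-1}-w}\,\Phi\qquad\mbox{and}\qquad Q_r=M_{\Phi_r}T.
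$$
Since $\re w\le1$, we have $|\Phi_r|\le1$. Also $\Phi_r\to\Phi$ pointwise as $r\to1$, since $w=1$ only on the diagonal, where $\Phi=0$. By (c), $Q_r\to M_\Phi T$ in $\bS_2$. It therefore suffices to prove that $(1+j)s_j(Q_r)\le2\sqrt2$ for each $r$ and $j$.

Suppose that $s\df s_j(Q_r)>0$. Theorem \ref{dec} with $\lambda=\sqrt2\,s$ gives $T=G+M_{1-rw}Y$, where $\|G\|_{\bS_2}^2\le\lambda$ and $\rank Y\le1/\lambda$. By (a),
$$
Q_r=M_{\Phi_r}G+rM_{(1-w)\Phi}Y.
$$
The first term satisfies $\|M_{\Phi_r}G\|_{\bS_2}^2\le\lambda$, so it has at most $\lambda/s^2$ singular values in $[s,\infty)$. By \eqref{rk}, the second term has rank at most $2/\lambda$, so adding it raises this number by at most $2/\lambda$. As $Q_r$ has at least $1+j$ singular values in $[s,\infty)$,
\[
1+j\le\frac\lambda{s^2}+\frac2\lambda=\frac{2\sqrt2}s.\qedhere
\]
\end{proof}

{\bf Remark 1.} The other estimates for double operator integrals in \cite{NP} follow from Theorem \ref{main} in the known way. Summing over $j$ gives the logarithmic bound for $\sum_{j\le n}s_j(\I_{E_1,E_2}(f,T))$, $T\in\bS_1$. Next, by (a), the adjoint of $\I_{E_1,E_2}(f,\cdot)$ is $\I_{E_1,E_2}(\bar f,\cdot)$. Testing against rank one operators and using $|\la X,Y\ra|\le\sum_js_j(X)s_j(Y)$, we obtain
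$$
\|\I_{E_1,E_2}(f,T)\|\le2\sqrt2\,\|f\|_\Lip\sum_{j\ge0}\frac{s_j(T)}{1+j},\qquad T\in\bS_2.
$$
By density, $\I_{E_1,E_2}(f,\cdot)$ extends to a bounded map from the Matsaev ideal into the compact operators. Finally, real interpolation with (a), followed by duality, gives its boundedness on $\bS_p$ for $1<p<\infty$, which is due to Potapov and Sukochev \cite{PS}.

\medskip

{\bf Remark 2.} The same proof works for Lipschitz functions and spectral measures on the unit circle. There one takes $w(\zeta,\tau)=\zeta\bar\tau$, for which $(1-w)\Phi=\bar\tau f(\tau)-f(\zeta)\bar\tau$. We do not claim that the constant $2\sqrt2$ is optimal in either setting.

\end{document}
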